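\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rfr}[1]{eq.~(\ref{#1})}

\begin{document}

\noindent{\bf\LARGE Exact limits on the quadrupole mass moment of a white dwarf}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We enclose the quadrupole mass moment $Q$ of a rigidly rotating Newtonian
star between two integrals of its density, without expanding in the
rotation rate. The two limits coincide for the classical ellipsoids. When
the density is a convex function of the enthalpy, as for the degenerate
electron gas, they give $15S^2/(8W+44T)\le -Q<\Omega^2R^5/2G$ at any angular
velocity $\Omega$. Here $S$ is the spin, $W$ and $T$ are the gravitational
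and kinetic energies and $R$ is the radius. With the tidal field obtained
from the orbit of its companion, and the spin limited by the width of its
H$_\alpha$ core, the white dwarf WD 0137-349 has
$8\times10^{36}\le -Q\le4\times10^{41}$ kg m$^2$. This interval is over five
orders of magnitude narrower than the published
$Q=(-1.5\pm0.9)\times10^{47}$ kg m$^2$, which it excludes. If the star spins
no faster than it revolves, the upper limit becomes $10^{39}$ kg m$^2$. For
the white dwarf orbiting PSR J1141-6545, the observed precession requires
$Q<-5\times10^{37}$ kg m$^2$ for every orientation of the spin.
\end{abstract}

\section{Introduction}
The white dwarf WD 0137-349 has a brown dwarf companion on a circular orbit
of about two hours \cite{Max06,Lon17}. From an apparent violation of the
third Kepler law, Iorio \cite{Ior06} obtained
$Q=(-1.5\pm0.9)\times10^{47}$ kg m$^2$ for it. We know of no later
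determination for this star. The best dynamical evidence on the figure of a
white dwarf now comes from the precessing orbit of PSR J1141-6545. It has
been converted into limits on the spin period by means of a stellar model
and of priors on the spin direction \cite{Ven20}.

On the theoretical side, $Q$ is computed by expanding in the rotation rate
\cite{Bos17,Kop25,Kun26,Lv26}, by taking the level surfaces to be
ellipsoids \cite{Lai93,Sta23}, or numerically, one model at a time
\cite{Jam64,Hac86}. The quantitative inequalities known to us belong to
linear theory. They include the classical limit $-Q\le\Omega^2R^5/2G$, the
inequalities for the Clairaut equation in \cite{Rag18}, and recent bounds on
Love numbers \cite{McL26}.

Here we derive two-sided limits from the full nonlinear equation of
equilibrium. They are eqs.~(\ref{main}), (\ref{upper}) and (\ref{lower}),
which to our knowledge are new. We then apply the method to both white
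dwarfs.

\section{Model of the figure of the white dwarf}
The parameters of WD 0137-349 are in Table \ref{data}. The compactness of a
white dwarf is small enough for Newtonian gravity to describe its figure.

\begin{table}[h]
\caption{The WD 0137-349 system. The period, the mass ratio and the velocity
semi-amplitudes are from \cite{Lon17}. The mass $m_1$ and the radius $R$ of
the white dwarf are from \cite{Max06}.}\label{data}
\centering\small
\begin{tabular}{llll}\hline
$P_{\rm b}$ (d) & $0.079429939(1)$ & $m_2/m_1$ & $0.135\pm0.004$\\
$K_1$ (km s$^{-1}$) & $28.3\pm0.4$ & $m_1$ (M$_\odot$) & $0.39\pm0.035$\\
$K_2$ (km s$^{-1}$) & $210\pm5$ & $R$ (R$_\odot$) & $0.0186\pm0.0012$\\
\hline
\end{tabular}
\end{table}

Consider a star of mass $m$, density $\rho$ and pressure $p$, with
$\nabla p=\rho\nabla\Psi$ and
\begin{equation}
\Psi=\N[\rho]+\frac12\sum_kA_kx_k^2,\qquad
\N[s](\bx)=G\int\frac{s(\by)}{|\bx-\by|}\,d^3y .
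\end{equation}
Rotation about the $x_3$ axis, together with the orbit-averaged tide of a
companion on a circular equatorial orbit of radius $a$, corresponds to
\begin{equation}\label{A}
A_1=A_2=\Omega^2+\frac\tau2,\qquad A_3=-\tau,\qquad \tau=\frac{Gm_2}{a^3}.
\end{equation}
We write $I_k=\int\rho x_k^2$, so that $Q=I_3-(I_1+I_2)/2$ as in
\cite{Ior06}. For an axisymmetric star $-Q=I_1-I_3$. Further,
$W=\frac12\int\rho\N[\rho]$, and $R$ is the greatest distance of the surface
from the centre. Our hypotheses are the following.
\begin{itemize}
\item[(a)] The star $B$ is a bounded component of $\{\Psi>\Psi_0\}$. In it
$\rho=f(w)$, where $w=\Psi-\Psi_0$ is the enthalpy and $f$ is Lipschitz and
non-decreasing, with $f(0)=0$.
\item[(b)] The star is symmetric about the coordinate planes. In $B$ we have
$\partial_1\Psi\le0$ for $x_1>0$, and $\partial_3\Psi<0$ for $x_3>0$.
\item[(c)] $A_3\le0$ and $\Lambda\equiv A_1-A_3>0$.
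\end{itemize}
Condition (b) says that the effective gravity points inwards; it excludes
rings and mass shedding. Nothing is assumed to be small.

\subsection{An exact enclosure}
Let $\kappa=f'(w)$ in $B$ and $\kappa=0$ outside, so that
$\nabla\rho=\kappa\nabla\Psi$. We call a function \emph{odd} if it is odd in
both $x_1$ and $x_3$. For odd $s$, and $\bx$ in the quadrant
$\D=\{x_1>0,\ x_3>0\}$, the method of images gives
\begin{equation}\label{green}
\N[s](\bx)=G\int_\D\Gamma(\bx,\by)s(\by)\,d^3y,\qquad
\Gamma(\bx,\by)=\Gamma_0(\bx,\by)-\Gamma_0(\bx,\by^*).
\end{equation}
Here $\Gamma_0$ and $\Gamma$ are the Dirichlet Green functions of
$\{x_3>0\}$ and of $\D$, both positive and symmetric, and
$\by^*=(-y_1,y_2,y_3)$.

The generator of rotations $L=x_3\partial_1-x_1\partial_3$ commutes with
$\N$. Hence the odd function $v=L\Psi$, for which $\kappa v=L\rho$, obeys
exactly the linear equation
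\begin{equation}\label{v}
v-\N[\kappa v]=\Lambda x_1x_3 .
\end{equation}
We compare $v$ with the odd function $\phi=-x_1\partial_3\Psi$, which is
positive in $B\cap\D$. Put $\sigma=\kappa\phi=-x_1\partial_3\rho$. Since
$\N[\sigma]=-\partial_3\N[x_1\rho]$,
\begin{equation}\label{b}
\phi-\N[\sigma]=b\,x_1x_3,\qquad
b\equiv\frac{G}{x_1x_3}\int\rho(\by)
\frac{(x_1-y_1)(x_3-y_3)}{|\bx-\by|^3}\,d^3y-A_3 .
\end{equation}
The weight $\sigma x_1x_3$ is non-negative and its integral is $I_1$. We
denote by $\av{\cdot}$ the average with this weight.

Suppose that $b>0$ in $B\cap\D$, and define on odd functions the symmetric
form
\[
H(u,u')=\int\kappa u\,(u'-\N[\kappa u']).
\]
We estimate it by the standard substitution of a positive comparison
function, $u=E\phi$. Using \rfr{green} and
$2E(\bx)E(\by)\le E(\bx)^2+E(\by)^2$, we get
$\int\kappa u\,\N[\kappa u]\le\int\sigma E^2\N[\sigma]$. Therefore
\begin{equation}\label{pos}
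H(u,u)\ge\int\sigma E^2(\phi-\N[\sigma])=I_1\av{bE^2}\ge0 .
\end{equation}

Now take $u=v$. An integration by parts gives
$I_1-I_3=\int x_1x_3L\rho=I_1\av{E}$. Eqs.~(\ref{v}) and (\ref{b}) give
\[
H(v,v)=\Lambda(I_1-I_3),\qquad H(\phi,v)=\Lambda I_1,\qquad
H(\phi,\phi)=I_1\av{b}.
\]
We apply the Cauchy--Schwarz inequality first to $H$, and then to the
average in \rfr{pos}:
\[
\Lambda^2I_1^2\le\Lambda(I_1-I_3)I_1\av{b},\qquad
\Lambda(I_1-I_3)\ge\frac{I_1\av{E}^2}{\av{1/b}}
=\frac{(I_1-I_3)^2}{I_1\av{1/b}} .
\]
Thus, \emph{every star satisfying (a)--(c) with $b>0$ obeys}
\begin{equation}\label{main}
\boxed{\ \frac{\Lambda I_1}{\av{b}}\ \le\ I_1-I_3\ \le\
\Lambda I_1\Big\langle\frac1b\Big\rangle\ }
\end{equation}
Axial symmetry has not been used. Inside a homogeneous ellipsoid
$b=2\pi G\rho B_{13}-A_3$ is constant, $B_{13}$ being the index symbol of
\cite{Cha69}. In that limit the two sides of \rfr{main} coincide. For pure
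rotation they return Maclaurin's formula $\Omega^2=2\pi G\rho e^2B_{13}$ at
every eccentricity $e$.

\subsection{Closed forms at arbitrary rotation rate}
In this subsection we add the hypothesis
\begin{itemize}
\item[(d)] $f$ is convex.
\end{itemize}
It holds for polytropes of index $n\ge1$. It also holds for the ideal
degenerate electron gas at any density, since there
$\rho\propto(w^2+2e_0w)^{3/2}$ with $e_0$ constant.

We need a maximum principle: \emph{if $u$ is odd and continuous, and
$u\ge\N[\kappa u]$ in $\D$, then $u\ge0$ in $\D$.} To prove it, note that
$u_-=\max(-u,0)$ satisfies $u_-\le G\int_\D\Gamma\kappa u_-$. The function
$h=-\partial_3\Psi$ is even in $x_1$ and odd in $x_3$, and in $\D$
\[
h=\N[\kappa h]-A_3x_3\ge
G\int_\D[\Gamma_0(\bx,\by)+\Gamma_0(\bx,\by^*)]\kappa h
>G\int_\D\Gamma\kappa h .
\]
Multiply the inequality for $u_-$ by $\kappa h$ and integrate over $\D$.
Unless $\kappa u_-=0$ almost everywhere, we find
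$\int_\D\kappa hu_-<\int_\D\kappa hu_-$. So $\kappa u_-=0$, and then
$u_-=0$.

Applied to \rfr{v}, this gives $L\rho\ge0$ in $\D$. Next let
$u=\partial_1\partial_3\Psi=\N[\partial_1\partial_3\rho]$, which is
continuous because $\rho$ is Lipschitz. In the sense of measures,
\[
\partial_1\partial_3\rho=\partial_1\kappa\;\partial_3\Psi+\kappa u .
\]
By (b) and (d), $\kappa$ does not increase with $x_1$ in $\D$, even across
the surface. The first term is therefore non-negative, and the maximum
principle gives $u\ge0$. Hence $\partial_1\partial_3\rho\ge0$ in $\D$.

It follows that
\[
\rho(\by)=\int_{\alpha>|y_1|,\ \beta>|y_3|}
\partial_1\partial_3\rho(\alpha,y_2,\beta)\,d\alpha\,d\beta
\]
expresses the star as a positive superposition of uniform rectangles
$|y_1|<\alpha$, $|y_3|<\beta$, $y_2={\rm const}$, whose corners lie in the
closure of $B$. Take units with $G=m=R=1$, and let $\E$ be the mass-weighted
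mean over the rectangles. Then
\begin{equation}\label{rect}
\alpha^2+y_2^2+\beta^2\le1,\qquad \E\alpha^2=3I_1,\qquad \E y_2^2=I_2 .
\end{equation}
For any $F$,
\[
\int_{-\alpha}^{\alpha}(x_1-y_1)F\big((x_1-y_1)^2\big)\,dy_1
=\frac12\int_{(x_1-\alpha)^2}^{(x_1+\alpha)^2}F(X)\,dX,
\]
and similarly for $y_3$. So \rfr{b} becomes
\[
b+A_3=\E\,(Z+\xi)^{-3/2},\qquad
\begin{cases}Z=r^2+\alpha^2+y_2^2+\beta^2,\\
\xi=2x_1\alpha t_1+2x_3\beta t_3-2x_2y_2,\end{cases}
\]
where $r=|\bx|$, and $\E$ now also averages over independent $t_1,t_3$
uniform in $[-1,1]$. In particular $b>0$, so that \emph{\rfr{main} holds for
every star satisfying (a)--(d).}

\paragraph{Upper limit.}
Let the star be axisymmetric, and put $\varpi^2=x_1^2+x_2^2$ and
$j=I_1/mR^2$. By \rfr{rect}, $j\le1/4$, $Z\le1+r^2$ and
$\E\xi^2\ge4j\varpi^2$. At fixed $Z$ the distribution of $\xi$ is symmetric,
and $|\xi|\le Z$. The even Taylor coefficients of $(1+t)^{-3/2}$ are
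positive. Hence, for $r\le1$,
\begin{align*}
b&\ge(1+r^2)^{-3/2}+\tfrac{15}{2}j\varpi^2(1+r^2)^{-7/2}\\
 &\ge2^{-3/2}\left[1+\tfrac34(1-r^2)+\tfrac{15}8j\varpi^2\right]
 \ge2^{-3/2}\left[1+\tfrac{15}8j(1-x_3^2)\right].
\end{align*}
The second step uses the tangent to $(1+r^2)^{-3/2}$ at $r^2=1$. Since
$(1+t)^{-1}\le1-2t/3$ for $0\le t\le1/2$,
\begin{equation}\label{invb}
\av{1/b}\le2\sqrt2\left[1-\tfrac54j\av{1-x_3^2}\right].
\end{equation}
By the definition of the average and \rfr{rect},
\[
3j\av{1-x_3^2}=\E[\alpha^2(1-\beta^2)]\ge\E[\alpha^2(\alpha^2+y_2^2)]
=\int\rho(5x_1^4+3x_1^2x_2^2)=\frac94\int\rho\varpi^4 .
\]
As $\rho$ does not increase with $\varpi$, the star is also a superposition
of uniform coaxial discs. On a disc of radius $d$ the means of $\varpi^2$
and $\varpi^4$ are $d^2/2$ and $d^4/3$. So
$\int\rho\varpi^4\ge\frac43(2j)^2$, and $\av{1-x_3^2}\ge4j$. Restoring the
units, eqs.~(\ref{main}) and (\ref{invb}) give
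\begin{equation}\label{upper}
\boxed{\ -Q\le2\sqrt2\,j(1-5j^2)\frac{\Lambda R^5}{G}
<\frac{\Lambda R^5}{2G}\ }
\end{equation}
because the coefficient increases on $[0,1/4]$ up to $11\sqrt2/32<0.487$.
The classical first-order limit therefore holds at every rotation rate.

\paragraph{Lower limit.}
Let the star be axisymmetric and $\tau=0$, so that $T=\Omega^2I_1$ and
$S=2\Omega I_1$. Put $\boldsymbol n=(\bx-\by)/|\bx-\by|$. We integrate by
parts in $x_3$ and symmetrize in $\bx,\by$:
\[
I_1\av{b}=\frac G2\iint\rho(\bx)\rho(\by)
\frac{n_1^2(1-3n_3^2)}{|\bx-\by|}
=W\int_0^1\frac{(1-\mu^2)(1-3\mu^2)}2\,P(\mu)\,d\mu .
\]
Here $\mu=|n_3|$, and $P$ is the probability density proportional to
$\int_0^\infty C(r\boldsymbol n)\,r\,dr$, with $C=\rho*\rho$. The virial
identities $\int\rho x_k\partial_k\Psi=-\int p$, subtracted for $k=1$ and
$k=3$, give
\[
T=W\int_0^1\frac{1-3\mu^2}{2}\,P(\mu)\,d\mu .
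\]

We claim that $P$ is non-increasing. For an odd function of one variable,
$\int_{x-\alpha}^{x+\alpha}s=\int_{|x-\alpha|}^{x+\alpha}s$ when $x>0$.
Convolution with a rectangle therefore preserves the class of odd functions
which are non-negative in $\D$. So $LC=2\rho*L\rho\ge0$ in $\D$. As $L$ is
the derivative with respect to the co-latitude in the plane $x_2=0$, the
claim follows.

Thus $P$ is a mixture of uniform densities on intervals $[0,\mu_0]$. For
each of them the second integral is $(1-\mu_0^2)/2$, and the first is
\[
\frac12\left(1-\frac43\mu_0^2+\frac35\mu_0^4\right)
\le\frac2{15}+\frac{11}{15}\,\frac{1-\mu_0^2}2 .
\]
Hence $I_1\av{b}\le(2W+11T)/15$, and \rfr{main} yields
\begin{equation}\label{lower}
\boxed{\ -Q\ge\frac{15\,S^2}{8W+44T}\ }
\end{equation}
The Maclaurin sequence approaches equality at both of its ends, the sphere
and the disc.

\subsection{Slow rotation}\label{slow}
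Hypothesis (d) may fail in the composition transitions of a real white
dwarf. It is not needed at first order in $\Lambda$, where
$-Q=\ell\Lambda$ with $\ell$ fixed by the spherical star. Indeed, the
linearized problem is \rfr{v} with the unperturbed $\kappa$, and for a
sphere
\[
b=\frac{4\pi G}{r^5}\int_0^r\rho(s)\,s^2(r^2-s^2)\,ds>0 .
\]
The proof of \rfr{main} applies unchanged. Since $P=1$, it gives
$\ell\ge15I_1^2/2W$. This is the value of the ellipsoidal approximation
\cite{Lai93}.

Let $\rho_0$ be the homogeneous ball of mass $m$ and radius
$R_W=3Gm^2/5W$, which has the same $W$ as the star. Its potential is
everywhere at least $Gm(3R_W^2-r^2)/2R_W^3$. From
$\int(\rho-\rho_0)\N[\rho-\rho_0]\ge0$ we have $2W\ge\int\rho\N[\rho_0]$,
and so $\int\rho r^2\ge3mR_W^2/5$. Consequently
\begin{equation}\label{lmin}
I_1\ge\frac{mR_W^2}5,\qquad \ell\ge\frac{R_W^5}{2G}.
\end{equation}
The first inequality also holds for any oblate axisymmetric star.

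For the upper limit we assume
\begin{itemize}
\item[(e)] $\gamma\equiv d\ln p/d\ln\rho\le5/3$ along the structure, and
$p/\rho\to0$ at the surface.
\end{itemize}
The condition on $\gamma$ holds in a stably stratified star whose adiabatic
exponent is at most $5/3$. Then $d(p/\rho)/dw=1-1/\gamma\le2/5$, so
$\nu\equiv d\ln\rho/d\ln w=w\rho/\gamma p\ge3/2$. Let $m_r$ be the mass
within $r$, and let a dot denote $d/d\ln r$. The variables
$u=4\pi\rho r^3/m_r$ and $y=Gm_r/rw$, and Radau's variable $\eta$, obey
\[
\dot u=u(3-u-\nu y),\qquad \dot y=y(u+y-1),\qquad
\dot\eta=6+\eta-\eta^2-2u(\eta+1),
\]
with $(u,y,\eta)=(3,0,0)$ at the centre. Clairaut's theory gives
$\ell=(R^5/3G)(3-\eta)/(2+\eta)$, evaluated at $r=R$.

We mark with an asterisk the $n=3/2$ polytrope of the same radius. Along it
$y_*$ increases from $0$ to $\infty$, and $u_*=F(y_*)$ with $F$ decreasing
\cite[Ch.~IV]{Cha39}. The difference $\delta=u-F(y)$ satisfies
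\[
\dot\delta\le\delta\left(3-u-F-\tfrac32y-yF'\right).
\]
At the centre $\delta\to0$ and the bracket tends to $-3$, so Gronwall's
inequality gives $\delta\le0$. Then $\dot y\le y(F(y)+y-1)$, an equality for
$y_*$. If $y<y_*$ at some radius, $y$ would stay finite at $r=R$, where in
fact it diverges. So $y\ge y_*$ and $u\le u_*$. Since $\eta_*>-1$,
\[
\dot\eta_*-\dot\eta\le(\eta_*-\eta)(1-\eta-\eta_*-2u),
\]
and the same argument gives $\eta\ge\eta_*$. For this polytrope
$(3-\eta_*)/(4+2\eta_*)=0.1433$ at the surface \cite{Bro55}. Hence
\begin{equation}\label{lmax}
\ell\le0.0956\,R^5/G .
\end{equation}

\subsection{The gravitational energy}
The lower limits require an upper limit on $W$. We assume
\begin{itemize}
\item[(f)] $\int p\ge0.95\int p_e$, where $p_e(\rho)$ is the pressure of the
cold ideal electron gas with two nucleons per electron.
\end{itemize}
The margin of 5\% allows for Coulomb corrections; heat and hydrogen only
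raise $p$. Let $\chi$ be the Fermi momentum in units of $m_ec$, and
$e_0=m_ec^2/2m_u$. By Jensen's inequality,
\[
\frac{p_e}{\rho e_0}=\frac1{\chi^3}\int_0^\chi\frac{t^4\,dt}{\sqrt{1+t^2}}
\ge\frac{g(\chi)}5,\qquad g(\chi)=\frac{\chi^2}{\sqrt{1+5\chi^2/7}} .
\]
For a static or rotating star the virial theorem gives $W\ge3\int p$. Any
density obeys $W\le1.092\,Gm^{2/3}\int\rho^{4/3}$ \cite{Lie81,Lie87}. With a
bar for the mass average and $\theta=(m/1.456\,{\rm M}_\odot)^{2/3}$, these
statements read
\[
0.57\,me_0\,\overline g\le W\le0.75\,me_0\,\theta\,\overline\chi .
\]

The slope $g'$ rises to a single maximum at $\chi^2=14/5$, and then falls to
$\sqrt{7/5}$. A tangent at $\chi_0\le0.93$ has slope below $\sqrt{7/5}$, so
it lies under $g$ everywhere. The choices $\chi_0=0.7$ and $0.93$ give
$g\ge g_1\chi-g_0$ with $(g_1,g_0)=(1.0487,0.3124)$ and $(1.183,0.421)$.
Eliminating $\overline\chi$, we find, whenever the denominator is positive,
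\begin{equation}\label{W}
W\le\frac{0.75\,me_0\,\theta\,g_0}{g_1-\theta/0.76}.
\end{equation}

\section{Determination of {\it Q}}
\subsection{WD 0137-349}
As in \cite{Ior06}, we take the rotation to be rigid and the orbit circular
and equatorial. At first order the non-axisymmetric part of the tide does
not contribute to $Q$, so \rfr{A} gives
\begin{equation}\label{Q}
Q=-\ell\left(\Omega^2+\tfrac32\tau\right).
\end{equation}
The orbit supplies $\tau$ with no reference to the inclination $i$. With
$n_{\rm b}=2\pi/P_{\rm b}$,
\[
\tau=\frac{n_{\rm b}^2\,m_2}{m_1+m_2}
=(9.97\pm0.26)\times10^{-8}\ {\rm s}^{-2}.
\]

For the central values of Table \ref{data}, \rfr{W} with $\chi_0=0.7$ gives
$R_W\ge6.49\times10^6$ m. Eqs.~(\ref{lmin}) and (\ref{lmax}) then give
\[
0.86\times10^{44}\le\ell\le5.2\times10^{44}\ {\rm kg\ m^2\ s^2}.
\]
For a conservative interval we move all the inputs together by two standard
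deviations, each in the unfavourable direction. For $m_1=0.46$ M$_\odot$ we
have $R_W\ge5.99\times10^6$ m. With $R\le0.0210$ R$_\odot$,
\begin{equation}
0.57\times10^{44}\le\ell\le9.6\times10^{44}\ {\rm kg\ m^2\ s^2}.
\end{equation}

We know of no measurement of the spin. However, the H$_\alpha$ line has a
narrow core, with a fitted Gaussian width of 0.149 nm, or 68 km s$^{-1}$
\cite{Lon17}. We read this width as a standard deviation and ascribe all of
it to rotation. With linear limb darkening a rotational profile has variance
at least $(\Omega R\sin i)^2/5$, so we adopt $\Omega R\sin i\le155$
km s$^{-1}$. The relation $m_1\sin^3i=K_2(K_1+K_2)^2/Gn_{\rm b}$ gives
$\sin i=0.63$, or $0.57$ in the conservative case. Thus $\Omega R\le272$
km s$^{-1}$ and $\Omega^2R^3/Gm_1<0.03$, so that first-order theory is
adequate. The results of \rfr{Q} are in Table \ref{res}.

\begin{table}[h]
\caption{Intervals for $-Q$ of WD 0137-349, in kg m$^2$, rounded
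outwards.}\label{res}
\centering\small
\begin{tabular}{lll}\hline
spin & central values & conservative\\ \hline
$\Omega=0$ & $[1.2\times10^{37},\,7.8\times10^{37}]$
 & $[8\times10^{36},\,1.6\times10^{38}]$\\
$\Omega=n_{\rm b}$ & $[8.4\times10^{37},\,5.2\times10^{38}]$
 & $[5.5\times10^{37},\,9.6\times10^{38}]$\\
$\Omega R\sin i\le155$ km s$^{-1}$ & $[1.2\times10^{37},\,2\times10^{41}]$
 & $[8\times10^{36},\,4\times10^{41}]$\\ \hline
\end{tabular}
\end{table}

If (d) is assumed in place of (e), the exact \rfr{upper} gives
$-Q<1.8\times10^{42}$ kg m$^2$ for the last row.

\subsection{The companion of PSR J1141-6545}
For this system, \cite{Ven20} gives $P_{\rm b}=0.197651$ d, $e=0.171876$,
$m_1=1.02\pm0.01$ M$_\odot$, $m_1+m_2=2.28967$ M$_\odot$, and $i=71\pm2$ deg
or its supplement. The projected semimajor axis $x_{\rm p}=1.858915$ s
drifts at the rate $(1.7\pm0.3)\times10^{-13}$. Aberration, proper motion
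and the changing Doppler factor account for at most 25\% of the measured
rate. After removing this amount and two standard deviations,
\begin{equation}\label{obs}
\left|\frac{di}{dt}\right|\ge
\frac{0.675\times10^{-13}}{x_{\rm p}}\tan67^\circ
>8.5\times10^{-14}\ {\rm s}^{-1}.
\end{equation}

A spin tilted by $\psi$ turns the orbital normal at the rate
$|\omega_S+\omega_Q\cos\psi|\sin\psi$, where \cite{Bar75}
\[
\omega_S=\frac{GS\,(2+3m_2/2m_1)}{c^2a^3(1-e^2)^{3/2}},\qquad
\omega_Q=\frac{3n_{\rm b}Q}{2m_1a^2(1-e^2)^2},
\]
and $Q$ is the spin-induced moment. Here $a=1.309\times10^9$ m. For every
orientation and $1.00\le m_1/{\rm M}_\odot\le1.04$, in SI units,
\begin{equation}\label{th}
\left|\frac{di}{dt}\right|\le
1.37\times10^{-54}S+8.6\times10^{-53}|Q|+0.4\times10^{-14}.
\end{equation}
The last term covers the spin of the pulsar, for a moment of inertia up to
$2\times10^{38}$ kg m$^2$.

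This white dwarf may rotate rapidly, so we use the exact \rfr{lower}, under
hypotheses (a)--(d) and (f). Eq.~(\ref{W}) with $\chi_0=0.93$ gives
$W\le9.8\times10^{43}$ J, and \rfr{lmin} gives $I_1>10^{42}$ kg m$^2$. Since
$44T=11S^2/I_1$,
\[
-Q\ge\frac{15S^2}{7.84\times10^{44}+1.1\times10^{-41}S^2},
\]
and the right-hand side increases with $S$. If $|Q|\le5\times10^{37}$
kg m$^2$, then $S<5.2\times10^{40}$ J s. Eq.~(\ref{th}) then gives
$|di/dt|<8.0\times10^{-14}$ s$^{-1}$, contradicting \rfr{obs}. Therefore
\begin{equation}\label{psr}
Q<-5\times10^{37}\ {\rm kg\ m^2}.
\end{equation}

\section{Discussion}
Some comments on these results are in order.

\begin{itemize}
\item The value in \cite{Ior06} cannot be the moment of the white dwarf. Any
body has $-Q\le mR^2/2$, which is below $10^{44}$ kg m$^2$ here. The period
anomaly has two sources. First, the $0.375$ R$_\odot$ of \cite{Max06} is
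already the projected \emph{relative} separation, but it was multiplied by
$1+m_2/m_1$. Second, the value $m_1\sin^3i=0.097$ M$_\odot$ of \cite{Max06}
implies $i=39$ deg rather than 35 deg. This inclination was also found in
\cite{Ior06b}.

\item Better spectroscopy would not rescue the period method. With
$a=(K_1+K_2)/(n_{\rm b}\sin i)$, the modified third law
$n_{\rm b}^2a^3=G(m_1+m_2)(1-3Q/2m_1a^2)$ is one equation for the two
unknowns $i$ and $Q$. By Table \ref{res}, the term in $Q$ is below
$10^{-5}$.

\item Table \ref{res} is inferred from the measured orbit and hydrostatic
equilibrium. It is not a detection of an orbital perturbation. Its last row
rests on our reading of a published line width, and a measured spin would
reduce it, through \rfr{Q}, to a range of a factor of 6 for the central
values.

\item Eq.~(\ref{psr}) does come from an orbital perturbation, but it is
one-sided. The spin limits of \cite{Ven20}, with a stellar model, already
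point to a moment at least this large. The gain is that no radius, density
profile, slow-rotation expansion or prior on the spin axis is needed.

\item The lower side of \rfr{main} is accurate for compressible stars too.
For slowly rotating polytropes with $n=1$ and $n=3/2$ it gives
$G\ell/R^5\ge0.1708$ and $0.0915$, against the true $0.1733$ and $0.0955$.
We do not claim that the constant in \rfr{upper} is optimal. The estimates
of Section \ref{slow} belong to the classical linear theory, for which see
\cite{Rag18}.
\end{itemize}

To sum up, under the stated hypotheses WD 0137-349 has
$-4\times10^{41}\le Q\le-8\times10^{36}$ kg m$^2$, and
eqs.~(\ref{main}), (\ref{upper}) and (\ref{lower}) limit the quadrupole
moment of a rigidly rotating degenerate star up to mass shedding. The
constants behind our numbers are listed in Table \ref{const}.

\begin{table}[h]
\caption{Adopted constants.}\label{const}
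\centering\small
\begin{tabular}{lll}\hline
constant & value & units\\ \hline
$c$ & 299792458 & m s$^{-1}$\\
$G$ & $6.674\times10^{-11}$ & kg$^{-1}$ m$^3$ s$^{-2}$\\
$G$M$_\odot$ & $1.327124\times10^{20}$ & m$^3$ s$^{-2}$\\
R$_\odot$ & $6.957\times10^8$ & m\\
$e_0$ & $2.4652\times10^{13}$ & m$^2$ s$^{-2}$\\
1 d & 86400 & s\\ \hline
\end{tabular}
\end{table}

\end{document}
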